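# Identifiability of deep decoupled representations: a classification of analytic activations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask for which activation functions σ a deep neural network with generic weights is determined by the function it computes. We answer this for all real-analytic σ. Every architecture whose input and hidden widths are at least two is generically identifiable if and only if σ is neither a polynomial nor the sum of an exponential $ce^{\lambda t}$ and a nonconstant polynomial. We also find the dimension of the model for every such architecture and every non-polynomial analytic σ. Nothing is assumed about growth, complex singularities or differential equations of σ. Parts of the proofs resemble a two-level argument of Comon, Qi and Usevich for polynomial maps.

## 1. Introduction: deep decoupled representations

### 1.1. Notation

"Analytic" means real-analytic, and "generic" means outside a set of Lebesgue measure zero. Real spans are written $\langle\cdots\rangle$. We write $d$ for the differential in the input $x$, and $\delta$ for a derivative in the parameters. An analytic function $\sigma:\mathbb R\to\mathbb R$ is *algebraic* if it is algebraic over $\mathbb R(t)$, and *transcendental* otherwise. It is *quasi-exponential* if
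$$\sigma(t)=ce^{\lambda t}+p(t),\qquad c\lambda\ne0,\quad p\in\mathbb R[t].$$

### 1.2. Model and examples

An *architecture* is a tuple $\mathbf n=(n_0,\dots,n_L)$ with $L\ge1$, $n_0,\dots,n_{L-1}\ge2$ and $n_L\ge1$. A parameter $\theta=(W_\ell,b_\ell)_{\ell=1}^L$ has $N=\sum_\ell n_\ell(n_{\ell-1}+1)$ real entries. It defines $f_\theta:\mathbb R^{n_0}\to\mathbb R^{n_L}$ by
$$h^0=x,\qquad z^\ell=W_\ell h^{\ell-1}+b_\ell,\qquad h^\ell=\sigma(z^\ell),\qquad f_\theta=z^L. \tag{1}$$
The components of $z^1,\dots,z^{L-1}$ are the *neurons*. We put $H_\ell=\langle1,h^\ell_1,\dots,h^\ell_{n_\ell}\rangle$ and denote the first output by $f_1$.

*Example 1 ($L=2$).* Here $f_\theta=\sum_i a_i\sigma(w_i^\top x+b_i)+c$. This is a decoupled representation in the sense of [5], with shifts of σ in place of polynomials.

*Example 2 ($\sigma=\tanh$).* Negating a neuron and its outgoing weights leaves $f_\theta$ unchanged.

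*Example 3 ($\sigma=e^t+t$, $L=2$).* Replace $(a_i,b_i)$ by $(e^{-s_i}a_i,b_i+s_i)$. Up to a constant, $f_\theta$ changes by $\sum_i(e^{-s_i}-1)a_iw_i^\top x$. So uniqueness fails when $n_1>n_0n_2$, although σ has no symmetry.

### 1.3. Goals and previous works

We consider two questions.

1. For which σ does $f_\theta$ determine a generic θ, up to the evident symmetries?
2. What is the dimension of the model (1)?

Shahverdi, Marchetti and Kohn [11] describe the discreteness of parameter symmetries as a widespread belief, previously proved for tanh and the logistic function. They leave the extension of their own results to non-polynomial activations open.

**Particular activations.** Shallow networks were treated in [1, 12]. Fefferman [6] proved generic identifiability of deep tanh networks from the singularities of their continuation. Vlačić and Bölcskei [14] removed his genericity conditions and covered a class of tanh-type functions. The rank of tanh networks is studied in [8], and ReLU networks in [7].

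**Generic and polynomial activations.** Zhang [16] studies linear independence of deep neurons for generic analytic activations. Monomial activations are treated in [13], and generic polynomials of large degree in [4, 9, 11]. A result for generic σ does not decide the question for a prescribed σ.

### 1.4. Contribution and structure of this paper

We obtain two results.

1. We list exactly the analytic activations for which all architectures are identifiable (Theorem 4.1).
2. We compute the dimension for every architecture and every non-polynomial analytic activation (Theorem 4.2).

The strategy partly resembles that of Comon, Qi and Usevich [5, §5]. They project a decoupled polynomial map onto its highest-degree part, where the summands can be told apart. The lower parts then become a linear problem, which accounts for the whole defect. An analytic function has no highest degree, so we use its class modulo rational functions instead.

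The passage through Sard's theorem also has a counterpart in [5]. The use of derivations is in the tradition of Ax [2], and the use of singularities in Section 5.3 follows Fefferman [6].

Section 2 defines identifiability, and Section 3 introduces the fields that separate the neurons. Section 4 states the main results and Section 5 contains the proofs. Standard facts are collected in Appendix A.

## 2. Uniqueness and identifiability

### 2.1. Uniqueness of a representation

A *symmetry* of σ is a map $t\mapsto\alpha t+\beta$, $\alpha\neq0$, with $\sigma(\alpha t+\beta)\in\langle1,\sigma\rangle$. Applying one to a neuron can be compensated in the next layer. Objects attached to a second network carry a tilde.

**Definition 2.1.** Two networks with the same output are *equivalent* if they have the same architecture and, after renumbering within layers, corresponding neurons differ by symmetries of σ.

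**Definition 2.2.** An architecture is *identifiable* if, for generic θ, every network that computes $f_\theta$ and has an architecture with $\tilde N\le N$ is equivalent to θ.

Thus the shortest representation must be unique, including its depth and widths. The second network is not assumed generic.

### 2.2. Tangent spaces and defect

Let $T_\theta=\{\delta f_\theta\}$ and, for a neuron $z$, let $T(z)=\{\delta z\}$, where δ runs over all parameter directions. The *dimension* of the model is the generic value of $\dim T_\theta$. The *defect* is $N$ minus the dimension. By the constant rank theorem, the defect is the local dimension of the fibre through a generic θ.

**Lemma 2.3.** *Suppose that $\mathbf n$ has defect zero and that $\tilde N\le N$. Then there are countably many analytic diffeomorphisms Φ, between open subsets of the two parameter spaces, with $f_\theta=\tilde f_{\Phi(\theta)}$ and the following property. For generic θ, every $\tilde\theta$ with $\tilde f_{\tilde\theta}=f_\theta$ equals $\Phi(\theta)$ for one of them.*

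## 3. The fields of a network

In this section σ is analytic and not a polynomial.

### 3.1. Separation of neurons

Let $B=\mathbb R[t,\sigma,\sigma',\dots]$ and let $F$ be its fraction field. Fields of functions of $x$ are taken inside the fraction field of the analytic functions on $\mathbb R^{n_0}$. For nonconstant $z$, put $F_z=\{\varphi(z):\varphi\in F\}\cong F$.

**Lemma 3.1.** *Let $A$ be a countably generated algebra of analytic functions on $\mathbb R^{n_0}$. Let $H\subset A$ be a finite-dimensional space containing $1$ and a nonconstant function. For generic $z\in H$:*

1. *$F_z$ and $\operatorname{Frac}A$ are linearly disjoint over $\mathbb R(z)$;*
2. *if $k\in B$ and $k(z)\in A$, then $k$ is a polynomial.*

Let $K_\ell$ be the field generated by $x$ and the $F_z$ for all neurons $z$ in layers $\le\ell$. For a neuron $z$ in layer ℓ, let $A_z$ be the algebra generated by $x$ and all $\sigma^{(r)}(y)$, where $y$ runs over the *other* neurons in layers $\le\ell$. Put $K_z=\operatorname{Frac}A_z$. Note that $z\in T(z)\subset A_z\cap K_{\ell-1}$.

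**Corollary 3.2.** *For generic θ the following hold.*

* **(a)** *All weights are nonzero, and $dz\wedge dy\not\equiv0$ for distinct neurons $z,y$ of one layer.*
* **(b)** *For each neuron $z$, the fields $F_z$ and $K_z$ are linearly disjoint over $\mathbb R(z)$.*
* **(c)** *Let $z_i$ be the neurons of one layer and $k_i\in B$. If $\sum_i k_i(z_i)$ is affine in $x$, then every $k_i$ is a polynomial.*
* **(d)** *$K_{L-1}$ is the smallest field that contains $\mathbb R(x)$ and the components of all elements of $T_\theta$, and is closed under the $\partial/\partial x_i$.*

### 3.2. Rigidity of neurons

Put $G=\langle\sigma,\sigma'\rangle$ if σ is not quasi-exponential and $\sigma,\sigma',\sigma''$ are linearly dependent modulo polynomials, as for $\sigma=\sin$. Otherwise put $G=\langle\sigma\rangle$.

In both cases $G$ contains no nonzero polynomial. In the first case σ solves a linear equation with constant coefficients, so it is entire. It is then transcendental, and $g'\notin\mathbb R(t)$ for all nonzero $g\in G$.

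**Proposition 3.3.** *Let θ be generic and let $z_1,\dots,z_m$ be the neurons of one layer. Suppose that*
$$\sum_i\big(g_i'(z_i)u_i+k_i(z_i)\big)\ \text{ is constant},\qquad g_i,k_i\in G,\quad u_i\in T(z_i). \tag{2}$$
*Then $u_i\in\langle1,z_i\rangle$ whenever $g_i\ne0$.*

**Proposition 3.4.** *Let $\theta(s)$ be an analytic curve on an interval around $0$, with $\theta(0)$ generic, such that the functions $f_{\theta(s)}$ span a finite-dimensional space. Suppose that, for uncountably many $s$, the point $\theta(s)$ is generic and has the same field $K_{L-1}$ as $\theta(0)$. Then each neuron $z$ of layer $L-1$ satisfies $\partial_sz|_{s=0}\in\langle1,z\rangle$.*

## 4. Main results

### 4.1. Identifiability

**Theorem 4.1.** *For an analytic function $\sigma:\mathbb R\to\mathbb R$, the following are equivalent.*

1. *Every architecture is identifiable.*
2. *σ is neither a polynomial nor of the form $ce^{\lambda t}+p(t)$ with $c\lambda\neq0$ and $p$ a nonconstant polynomial.*

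The proof, in Section 5.5, rests on two observations. Moving the output weights does not change the field of a network, so it can only rescale and shift the last neurons of a second representation. Once the last layers are matched in this way, they can be removed.

The table lists the symmetries of some activations. Together with permutations, they are the only ambiguities.

| σ | symmetries |
|---|---|
| erf, arctan, $e^{-t^2}$, $1/(1+t^2)$, $t/\sqrt{1+t^2}$ | $\pm t$ |
| $\sin t$ | $\pm t+\pi\mathbb Z$ |
| $t+\sqrt{t^2+4}$, $\log(1+e^t)$, $t/(1+e^{-t})$ | identity |

### 4.2. Dimensions

**Theorem 4.2.** *Let σ be analytic and not a polynomial.*

1. *If σ is not quasi-exponential, every architecture has dimension $N$.*
2. *If $\sigma=ce^{\lambda t}+p(t)$ and $k=\max(\deg p,0)$, the defect is*
$$\sum_{\ell=1}^{L-1}\max\left(0,\ n_\ell-n_{\ell+1}\left[\binom{n_{\ell-1}+k}{k}-1\right]\right).$$

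For $k=1$ the model is non-defective exactly when $n_\ell\le n_{\ell-1}n_{\ell+1}$ for all ℓ. This is the obstruction $r\le mn$ of [5, §5.1], now appearing in every layer.

*Remark 4.3.* We do not treat input or hidden layers of width one. For the exceptional activations in Theorem 4.1, we do not decide global uniqueness for the individual non-defective architectures.

## 5. Proofs

### 5.1. Basic results

*Proof of Lemma 2.3.* The set $Z=\{(\theta,\tilde\theta):f_\theta=\tilde f_{\tilde\theta}\}$ is the zero set of the analytic function $\int_{[0,1]^{n_0}}|f_\theta-\tilde f_{\tilde\theta}|^2dx$. Hence it is a countable union of analytic manifolds. By Sard's theorem, a generic θ is a regular value of the projection from each of them.

Every $(\theta,\tilde\theta)\in Z$ over such a θ therefore lies on the graph of a local analytic map Φ with $f=\tilde f\circ\Phi$. The differential of $\theta\mapsto f_\theta$ is injective, so the differential of Φ is injective. Thus $\tilde N=N$ and Φ is a local diffeomorphism. It follows that $\tilde\theta\mapsto\tilde f_{\tilde\theta}$ is an immersion at $\tilde\theta$, so $Z$ coincides locally with the graph of Φ. Countably many such neighbourhoods suffice. ∎

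*Proof of Lemma 3.1.* Choose an $\mathbb R(t)$-basis $\varphi_1,\varphi_2,\ldots\in B$ of the ring $\mathbb R(t)B$. Choose $k_1,k_2,\ldots\in B$ forming an $\mathbb R$-basis of $B/\mathbb R[t]$. The algebra $A$ is an increasing union of finite-dimensional spaces $U$. It suffices to show, for each $U$ with basis $(u_j)$ and each finite range of $i$, that both families
$$\{\varphi_i(z)u_j\}\qquad\text{and}\qquad\{k_i(z)\}\cup\{u_j\}$$
are linearly independent over $\mathbb R$ for generic $z$. Independence is witnessed by a determinant of values, which is analytic in $z\in H$. So one $z$ is enough.

Take $y\in H$ and $x_0$ with $dy(x_0)\ne0$. Choose local analytic coordinates ξ centred at $x_0$ with $\xi_1=y-y(x_0)$. Choose the basis $(u_j)$ so that its lowest homogeneous parts $\hat u_j$, of degrees $e_j$, are linearly independent.

Put $z=\xi_1/\varepsilon\in H$ and evaluate at the point $\varepsilon\xi$. Then $\varphi_i(z)$ and $k_i(z)$ become $\varphi_i(\xi_1)$ and $k_i(\xi_1)$, while $\varepsilon^{-e_j}u_j(\varepsilon\xi)\to\hat u_j(\xi)$ as $\varepsilon\to0$. Since the $\hat u_j$ are independent polynomials, both limiting families
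$$\{\varphi_i(\xi_1)\hat u_j(\xi)\},\qquad \{k_i(\xi_1)\}\cup\{\hat u_j(\xi)\}$$
are independent. Hence the original families are independent for small ε. ∎

*Proof of Corollary 3.2.* Part (a) follows by induction on the layer, since $h^{\ell-1}$ has rank at least two.

The algebra $A_z$ does not depend on the weights and bias of $z$. So Lemma 3.1 and Fubini's theorem give (b). They also give (c), because its hypothesis implies $k_i(z_i)\in A_{z_i}$.

For (d), the field $K_{L-1}$ has the stated properties. Conversely, $h^\ell_j$ is the quotient of the derivatives of $f_1$ with respect to $(W_{\ell+1})_{1j}$ and $(b_{\ell+1})_1$. The denominator is nonzero when a single path to the output carries nonzero weights and the biases are suitable, hence it is generically nonzero. So any field with the stated properties contains all $z$ and $\sigma(z)$. It then contains $\sigma^{(r+1)}(z)=\partial_{x_i}\sigma^{(r)}(z)/\partial_{x_i}z$, where $i$ is chosen with $\partial_{x_i}z\neq0$. ∎

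We record a consequence of (b). For $g,k\in F$ with $g\notin\mathbb R(t)$, and $u\in K_z$,
$$g(z)u+k(z)\in K_z\ \Longrightarrow\ u=\chi(z),\ \text{ where }\chi\in\mathbb R(t),\ \ \chi g+k\in\mathbb R(t). \tag{3}$$
Indeed, $1,g(z),k(z)$ are dependent over $K_z$, hence over $\mathbb R(z)$, which gives χ. Then $g(z)(u-\chi(z))\in K_z$, whereas $g(z)\notin K_z$.

For a neuron $z=\sum_jw_j\sigma(y_j)+b$ in a layer $\ell\ge2$, the elements of $T(z)$ are
$$u=\sum_j\big(\delta w_j\,\sigma(y_j)+w_j\sigma'(y_j)\,\delta y_j\big)+\delta b. \tag{4}$$

### 5.2. Rigidity for transcendental activations

Let σ be transcendental and θ generic. By (b), each $\sigma(y)$ is transcendental over $K_y$. Thus the components of $h^\ell$ are algebraically independent over $K_{\ell-1}$.

**Lemma 5.1.** *If $u\in T(z)$ is algebraic over $\mathbb R(z)$, then $u\in\langle1,z\rangle$.*

*Proof.* In the first layer, $u$ and $z$ are affine and $du\wedge dz=0$, which suffices.

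Let $z$ lie in layer $\ell\ge2$. Take an $\mathbb R(t)$-derivation of $F$ sending σ to $1$. By (b), it induces a derivation $\partial_j$ of $K_{\ell-1}=K_{y_j}F_{y_j}$ that kills $K_{y_j}$, preserves $F_{y_j}$ and sends $\sigma(y_j)$ to $1$. By (4), $\partial_1u\in K_{\ell-2}F_{y_1}\subset K_{y_2}$. Hence $\partial_2\partial_1u=0$.

On the algebraic extension $\mathbb R(z,u)$ of $\mathbb R(z)$ we have $\partial_j=w_j\,\frac{d}{dz}$. So $w_1w_2\,\frac{d^2u}{dz^2}=0$, and $u$ is affine in $z$. ∎

*Proof of Proposition 3.3, transcendental case.* The $i$-th term of (2) lies in $A_{z_i}$. If $g_i'\notin\mathbb R(t)$, apply (3) and Lemma 5.1.

It remains to treat $\sigma'\in\mathbb R(t)$, where $G=\langle\sigma\rangle$. Then $k_i(z_i)\in K_{z_i}$, so all $k_i$ vanish by (b). Writing $g_i=c_i\sigma$, we find that $\sum_i c_i\sigma'(z_i)u_i$ is constant.

Let ℓ be the layer. Regard $X=h^{\ell-1}$ as indeterminates over $K_{\ell-2}\otimes\mathbb C$, where $K_{-1}=\mathbb R$. By (4), each $u_i$ is affine in $X$, and the coefficients of the $X_j$ are real numbers. Let $p$ be a pole of $\sigma'$. By (a), the linear polynomial $z_i-p$ divides no denominator of a term with another index. So it divides $u_i$ if $c_i\ne0$. The quotient is a number, and $u_i\in\langle1,z_i\rangle$. ∎

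*Proof of Proposition 3.4, transcendental case.* Let $K=K_{L-1}$ be the common field. Write $z_s$ for the neuron, and put $z=z_0$, $u=\partial_sz_s|_{s=0}$ and $E=F_z$.

Let $e_s$ be either $z_s$ or $\sigma(z_s)$. It belongs to $K$ for uncountably many $s$, and $K$ is the fraction field of an algebra of analytic functions of countable dimension. So there are independent analytic functions $v_1,\dots,v_q\in K$ such that the $2q$ functions $e_sv_j,v_j$ are dependent for uncountably many $s$. All their $2q\times 2q$ determinants of values then vanish identically in $s$. Linear algebra over the meromorphic germs at $s=0$ gives
$$e_s\sum_ja_j(s)v_j=\sum_jc_j(s)v_j,$$
with analytic germs $a_j,c_j$ and not all $a_j$ zero. Consequently the Taylor series $\hat z$ of $z_s$ and $\hat\sigma$ of $\sigma(z_s)$ lie in the compositum Λ of $K$ and $E((s))$ inside $K((s))$.

Put $\Sigma(w)=\sum_r\sigma^{(r)}(z)w^r/r!\in E[[w]]$, so that $\hat\sigma=\Sigma(\hat z-z)$. Take the derivations ∂ dual to a transcendence basis of $K/E$, and extend them coefficientwise to $K((s))$. On Λ they are dual to a transcendence basis of $\Lambda/E((s))$. Each satisfies
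$$\partial\hat\sigma=\Sigma'(\hat z-z)\,\partial\hat z .$$
By the Jacobian criterion, $\hat z$ and $\hat\sigma$ are algebraically dependent over $E((s))$. So there is a nonzero $P\in E[[s]][w,Y]$ such that $Q(s,w)=P(w,\Sigma(w))\in E[[s,w]]$ vanishes at $w=\hat z-z=su+O(s^2)$.

Suppose $Q=0$. A nonzero coefficient of a power of $s$ in $P$ then gives a polynomial relation over $E$ between $w$ and $\Sigma(w)$. Evaluating it at a general $x$ shows that σ is algebraic, which is false.

So $Q\ne0$, and its lowest homogeneous part $Q_0$ satisfies $Q_0(1,u)=0$. Thus $u$ is algebraic over $F_z$. Since $u\in K_z$, it is algebraic over $\mathbb R(z)$ by (b). Lemma 5.1 applies. ∎

### 5.3. Rigidity for algebraic activations

Let σ be algebraic and not a polynomial. Then $F=\mathbb R(t,\sigma)$ and $G=\langle\sigma\rangle$. Let $S\subset\mathbb C$ be the finite set of points where some Puiseux expansion of σ is not a power series.

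We have $|S|\ge2$. The set is nonempty, since σ is not a polynomial. Suppose $S=\{p\}$. Then $p$ is real by conjugation symmetry. The Riemann surface of σ is a connected finite cover of $\mathbb C\setminus\{p\}$, so it has only one place over $p$. The expansion at that place is the Taylor series of σ, a contradiction.

An irreducible hypersurface $D\subset\mathbb C^{n_0}$ is *singular* for an algebraic function if some branch fails to be holomorphic at a general point of $D$. Each algebraic function has finitely many singular hypersurfaces.

By (b), $K_zF_z=K_z\otimes_{\mathbb R(z)}F_z$. So embeddings of $K_z$ and $F_z$ into a common field that agree on $z$ can be combined. In other words, *the branch of σ at each neuron may be chosen freely*.

**Lemma 5.2.** *Fix $p\in\mathbb C$. For generic θ and every neuron $z$, some branch of $z-p$ vanishes along a hypersurface. Whenever a branch vanishes along $D$, it does so to order one, and $D$ is not singular for any element of $A_z$.*

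*Proof.* All $\sigma^{(r)}$ lie in $\mathbb R[t,\sigma,1/\Delta]$ for one polynomial $\Delta(t)$. So the elements of $A_z$ are regular on a variety $V$, with function field $K_z\otimes\mathbb C$, that is a finite unramified cover of the complement of a hypersurface $D_0$.

Write $z=y+b$, where $b$ is the bias. Three sets of values of $y$ are finite and independent of $b$: those omitted on $V$, the critical values on $V$, and the constant values of its branches along components of $D_0$. It suffices that $p-b$ avoid them. ∎

**Lemma 5.3.** *For generic θ, if $\chi\in\mathbb C[t]$ and $\chi(z)\in T(z)$, then $\deg\chi\le1$.*

*Proof.* This is clear in the first layer. For a later neuron, suppose $\deg\chi=k\ge2$. The function σ has a pole on its compact Riemann surface.

*Case 1: the pole lies over $p\in\mathbb C$.* Let $\kappa(t-p)^\alpha$, $\alpha<0$, be the leading term there. Construct $V$ as in Lemma 5.2 from all neurons in layers below $z$ except $y_1,y_2$. By (a), the map $(y_1,y_2):V\to\mathbb C^2$ is dominant. For generic biases of $y_1,y_2$, there is therefore a point of $V$ at which $s_1=y_1-p$ and $s_2=y_2-p$ vanish and belong to a coordinate system.

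Choose the polar branch for both $\sigma(y_1)$ and $\sigma(y_2)$. By (4), no element of $T(z)$ contains a monomial with negative exponents of both $s_1$ and $s_2$. But the lowest-degree part of $\chi(z)$ is a nonzero multiple of $(w_1s_1^\alpha+w_2s_2^\alpha)^k$, which contains such a monomial.

*Case 2: the pole lies over ∞.* Let $\kappa t^\beta$, $\beta>0$, be the leading term. Substitute $x=\xi/s$, with ξ indeterminate, and expand in Puiseux series in $s$, using this branch at every neuron. We claim that every neuron $y$ satisfies
$$\operatorname{ord}y<0,\qquad \operatorname{ord}\delta y\ge\operatorname{ord}y\quad\text{for all }\delta.$$
This holds in the first layer. If it holds for the $y_j$, then $\operatorname{ord}\sigma(y_j)=\beta\operatorname{ord}y_j$, and the $j$-th term of (4) has at least this order. For generic weights there is no cancellation of leading terms, so $\operatorname{ord}z=\min_j\beta\operatorname{ord}y_j$. This proves the claim. It contradicts $\operatorname{ord}\chi(z)=k\operatorname{ord}z<\operatorname{ord}z$. ∎

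*Proof of Proposition 3.3, algebraic case.* Fix $i$ with $g_i\ne0$ and drop the index. Then $\sigma'(z)u+\alpha\sigma(z)\in A_z$ for some $\alpha\in\mathbb R$.

Suppose that σ is not rational. Neither is $\sigma'$, as one sees by taking the trace to $\mathbb R(t)$. By (3), $u=0$ or $u=\alpha\chi_0(z)$, where $\chi_0$ is the unique rational function with $\chi_0\sigma'+\sigma\in\mathbb R(t)$. It does not depend on θ. If $u\ne0$, then $\chi_0$ has no poles by Lemma 5.2, because $u\in A_z$. Lemma 5.3 applies.

Suppose that σ is rational. Write $z=P/Q$ with $P,Q$ coprime in $\mathbb R[\theta,x]$, and let $e$ be the larger of their degrees in $x$. For generic θ they remain coprime and keep their degrees. Then $u=C/Q^2$, where $C=Q\,\delta P-P\,\delta Q$ has degree at most $2e$.

Let $p$ be a pole of σ. It is not real, so $P-pQ$ has degree $e$. By Lemma 5.2, this polynomial is squarefree, and both $u$ and $\sigma'(z)u+\alpha\sigma(z)$ are regular along its zero set. The pole of $\sigma'$ has higher order than that of σ, so $u$ vanishes there. The same holds for $\bar p$. Hence $C$ is a constant multiple of $(P-pQ)(P-\bar pQ)$. So $u$ is a polynomial in $z$, and Lemma 5.3 applies. ∎

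*Proof of Proposition 3.4, algebraic case.* The first outputs of the $f_{\theta(s)}$ span a finite-dimensional space. So their singular hypersurfaces lie in one finite set $\mathcal D$.

Let $s$ be one of the given uncountably many values, and let $p\in S$. Suppose a branch of $z_s-p$ vanishes along $D$. The first output is a nonzero multiple of $\sigma(z_s)$ plus an element of $A_{z_s}$. Choose for $\sigma(z_s)$ an expansion at $p$ that is not a power series. Lemma 5.2 then shows that $D\in\mathcal D$.

Take distinct $p,q\in S$ and put $\rho_s=(z_s-p)/(z_s-q)$. This is a rational function on a fixed variety, the normalization of $\mathbb P^{n_0}$ in $K_{L-1}\otimes\mathbb C$. Its divisor is supported over $\mathcal D$ and the hyperplane at infinity. There are only countably many such divisors, so uncountably many $\rho_s$ are proportional. By analyticity, all are. Thus $\partial_s\log\rho_s$ is independent of $x$, that is,
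$$\partial_sz_s|_{s=0}=c\,(z-p)(z-q)\quad\text{for some }c\in\mathbb C.$$
Lemma 5.3 gives $c=0$. ∎

### 5.4. Dimensions

**Lemma 5.4.** *Let σ be analytic and not a polynomial. Suppose that one of*
$$(\beta t+\gamma)\sigma'+\alpha\sigma,\qquad(\beta t+\gamma)^2\sigma''+(\beta_1t+\gamma_1)\sigma'+\alpha\sigma$$
*is a polynomial, the constants being real. Then $\beta=0$.*

*Proof.* Suppose $\beta\neq0$, and let $c_r$ be the Taylor coefficients of σ at $-\gamma/\beta$. For large $r$ we obtain, respectively,
$$(\beta r+\alpha)c_r=0,\qquad(\beta^2r(r-1)+\beta_1r+\alpha)c_r+\gamma_2(r+1)c_{r+1}=0,$$
where $\gamma_2=\gamma_1-\beta_1\gamma/\beta$. So either $c_r=0$ for all large $r$, or $|c_{r+1}/c_r|\to\infty$. Both are impossible. ∎

*Proof of Theorem 4.2.* We compute the kernel of $\delta\mapsto\delta f_\theta$ by induction on $L$. For $L=1$ it is zero. For $L\ge2$, write $f_\theta=\sum_ia_i\sigma(z_i)+b_L$, where the $a_i$ are the columns of $W_L$. Suppose that
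$$\delta f_\theta=\sum_i\big(a_i\sigma'(z_i)\delta z_i+\delta a_i\,\sigma(z_i)\big)+\delta b_L=0 .$$
Proposition 3.3, applied to the first component, gives $\delta z_i=\beta_iz_i+\gamma_i$. By (c), each component of $a_i(\beta_it+\gamma_i)\sigma'+\delta a_i\,\sigma$ is a polynomial. So $\beta_i=0$ by Lemma 5.4.

If σ is not quasi-exponential, then σ and $\sigma'$ are independent modulo polynomials. Hence $\gamma_i$, $\delta a_i$ and $\delta b_L$ all vanish. The induction hypothesis for the network $z^{L-1}$ gives $\delta=0$.

If σ is quasi-exponential, put $q=\sigma'-\lambda\sigma=p'-\lambda p$. The conditions become
$$\delta z_i=\gamma_i,\qquad\delta a_i=-\lambda\gamma_ia_i,\qquad\sum_i\gamma_ia_iq(z_i)+\delta b_L=0.$$
Any constants $\gamma_i$ are realized by moving biases. So the kernel dimension exceeds that for $z^{L-1}$ by the number of independent relations among the $a_iq(z_i)$ modulo constants.

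The components of $X=h^{L-2}$ are algebraically independent. As $(w,b)$ varies, the polynomials $q(w^\top X+b)$ span all polynomials of degree $\le k$ modulo constants, because differentiation in $b$ produces all powers $(w^\top X)^j$, $1\le j\le k$. So the $a_iq(z_i)$ are $n_{L-1}$ generic members of a polynomial family that spans a space of dimension
$$M=n_L\left[\tbinom{n_{L-2}+k}{k}-1\right].$$
Their rank is $\min(n_{L-1},M)$, and the formula follows. ∎

### 5.5. Identifiability

**Proposition 5.5.** *Let σ be neither a polynomial nor quasi-exponential. Let $\Phi:O\to\tilde O$ be an analytic diffeomorphism between open subsets of the parameter spaces of two architectures, with $f_\theta=\tilde f_{\Phi(\theta)}$. Then θ and $\Phi(\theta)$ are equivalent for generic $\theta\in O$.*

*Proof.* We use induction on $L$. By (c), a generic network is affine only when it has one layer. This settles the case where $L$ or $\tilde L$ equals $1$.

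Let $L,\tilde L\ge2$. Regard θ and $\tilde\theta$ as two coordinate systems on $O$, so that $T_\theta=\tilde T_{\tilde\theta}$. We may delete proper analytic subsets and work on small balls. Write
$$f_1=\sum_{i=1}^ma_i\sigma(z_i)+c=\sum_{j=1}^{\tilde m}\tilde a_j\sigma(\tilde z_j)+\tilde c,$$
with $z_i\in H=H_{L-2}$ and $\tilde z_j\in\tilde H=\tilde H_{\tilde L-2}$. Let η denote the parameters of the layers $\le L-2$, and define $\tilde\eta$ likewise.

*Step 1: moving the output weights.* Let $\delta=\partial/\partial\tilde a_j$. Along its integral curves, $f$ moves on a line and $\tilde K_{\tilde L-1}$ is constant. By (d), this field equals $K_{L-1}$ at generic points. By Fubini's theorem, Proposition 3.4 applies at almost every point. Hence $\delta z_i=\beta_iz_i+\gamma_i$, and by continuity this holds on $O$ with analytic coefficients.

Now $\delta^2f_1=0$. By (c), for each $i$ an expression
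$$a_i(\beta_it+\gamma_i)^2\sigma''+(\beta_i^*t+\gamma_i^*)\sigma'+(\delta^2a_i)\sigma$$
is a polynomial, where $\beta^*_i=2\beta_i\delta a_i+a_i\delta\beta_i+a_i\beta_i^2$. Lemma 5.4 gives $\beta_i\equiv0$, hence $\beta_i^*\equiv0$. It follows that $\gamma_i\equiv0$ unless $G=\langle\sigma,\sigma'\rangle$. Computing $\delta f_1$ in both coordinate systems gives
$$\sigma(\tilde z_j)=\sum_ig_{ij}(z_i)+c_j,\qquad g_{ij}\in G, \tag{5}$$
with $g_{ij}$ and $c_j$ analytic on $O$. Substitute (5) into $f_1$. Since $G$ contains no nonzero polynomial, (c) gives
$$\sum_j\tilde a_jg_{ij}=a_i\sigma. \tag{6}$$

*Step 2: matching the neurons.* Let $I_j=\{i:g_{ij}\not\equiv0\text{ on }O\}$. By (6), these sets cover $\{1,\dots,m\}$. Differentiating (5) and applying Proposition 3.3 shows that, for any direction δ,
$$\delta\tilde z_k=0\ \Longrightarrow\ \delta z_i\in\langle1,z_i\rangle\quad\text{for all }i\in I_k. \tag{7}$$

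We claim that each $I_j$ contains an index lying in no other $I_k$. Suppose not. By (7), the coordinate fields of the weights and bias of $\tilde z_j$ then send every $z_i$ into $\langle1,z_i\rangle$, throughout $O$. So all iterated derivatives of $f_1$ along these fields have the form $\sum_ik_i(z_i)$. The $r$-jets of such functions at a point span a space of dimension at most $mr+1$.

On the other hand, these derivatives span all the products $\sigma^{(r)}(\tilde z_j)u_1\cdots u_r$ with $u_1,\dots,u_r\in\tilde H$. Their span therefore contains $\sigma^{(r)}(\tilde z_j)P(\tilde z_1,\tilde z_2)$ for every polynomial $P$ of degree $\le r$. At a point where $\sigma^{(r)}(\tilde z_j)\,d\tilde z_1\wedge d\tilde z_2\ne0$, the $r$-jets of these functions span a space of dimension $\binom{r+2}2$. For large $r$ this is a contradiction.

The claim gives $m\ge\tilde m$, and symmetry gives $m=\tilde m$. So every $I_j$ is a singleton. After renumbering, (5) and (6) read
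$$\sigma(\tilde z_j)=(a_j/\tilde a_j)\,\sigma(z_j)+c_j. \tag{8}$$

*Step 3: matching the lower parameters.* Since $\tilde m\ge2$, each tilde coordinate field δ that fixes $\tilde\eta$ also fixes some $\tilde z_k$. By (7), $\delta z_k\in\langle1,z_k\rangle$. The same variation of $z_k$ can be produced by its own weights and bias alone. By Theorem 4.2, the scalar network $z_k$ has injective differential, so $\delta\eta=0$. By symmetry, η and $\tilde\eta$ are locally analytic functions of each other.

*Step 4: the matching is affine.* By (8), $d\tilde z_j\wedge dz_j=0$. Fix $k\ne j$ and a point $x_0$ where $dz_j\wedge dz_k\ne0$ and $d\tilde z_j\ne0$. Locally $\tilde z_j=\psi(z_j,\theta)$, with $\psi(t,\theta)$ analytic and $\psi_t\ne0$.

For $u\in H$, let $\delta_u$ be the direction that adds $u$ to $z_j$ and fixes the other coordinates of θ. It fixes $\tilde\eta$ by Step 3. So for $u,v\in H$, the space $\tilde H$ contains
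$$\delta_u\tilde z_j=\psi_tu+\delta_u\psi,$$
$$\delta_v\delta_u\tilde z_j=\psi_{tt}uv+(\delta_v\psi_t)u+(\delta_u\psi_t)v+\delta_v\delta_u\psi .$$

Restrict to a small connected piece Γ of a level set of $z_j$ near $x_0$. All derivatives of ψ are constant on Γ. The first formula gives $H|_\Gamma\subset\tilde H|_\Gamma$, and symmetry gives equality. If $\psi_{tt}\ne0$ on Γ, the second formula shows that $H|_\Gamma$ is closed under multiplication. A finite-dimensional algebra of continuous functions on a connected set consists of constants, but $z_k$ is not constant on Γ.

So $\psi_{tt}=0$, and $\tilde z_j$ is affine in $z_j$. By (8), this affine map is a symmetry of σ. For fixed η, the neuron $z_j$ ranges over an open subset of $H$. Hence $H\subset\tilde H$, and by symmetry $H=\tilde H$.

*Step 5: removing a layer.* By (c), the functions $1,h^{L-2}_i$ form a basis of $H$, and likewise for $\tilde H$. So $\tilde h^{\tilde L-2}=Ch^{L-2}+e$, with $C$ invertible and $C,e$ analytic in η. The map
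$$(\eta,w,b)\mapsto(\tilde\eta,\ C^{-\top}w,\ b-w^\top C^{-1}e)$$
is an output-preserving diffeomorphism for the architectures $(n_0,\dots,n_{L-2},1)$ and $(\tilde n_0,\dots,\tilde n_{\tilde L-2},1)$. By induction these architectures coincide, and their neurons agree up to renumbering and symmetries. Together with Steps 2 and 4, this proves the equivalence. ∎

*Proof of Theorem 4.1.* (2)⇒(1). If σ is not quasi-exponential, combine Theorem 4.2, Lemma 2.3 and Proposition 5.5. Only countably many null sets are discarded.

It remains to treat $\sigma=ce^{\lambda t}+c_0$, for which every translation is a symmetry. Let θ be generic and $\tilde f_{\tilde\theta}=f_\theta$. Suppose that a component of $z^\ell$ differs by a constant from a component of $\tilde z^{\tilde\ell}$. Group the exponentials whose exponents differ by constants, and apply Borel's theorem together with (a). We find that $\ell=1$ if and only if $\tilde\ell=1$. Moreover, if $\ell\ge2$, each neuron of layer $\ell-1$ differs by a constant from a neuron of layer $\tilde\ell-1$.

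Descending from the outputs gives $\tilde L=L$ and $\tilde n_\ell\ge n_\ell$ for all ℓ. If $\tilde N\le N$, the widths are equal and the networks are equivalent.

(1)⇒(2). Consider the architecture $(2,m,1)$ with $m$ large. If σ is a polynomial, the $\sigma(z_i)$ are linearly dependent, so a neuron can be removed.

Let $\sigma=ce^{\lambda t}+p(t)$ with $c\lambda\ne0$ and $p$ nonconstant. Comparing the exponential terms and the leading coefficients of $p$ shows that the only symmetry is the identity. So equivalence classes are finite. But generic fibres have positive dimension by Theorem 4.2. ∎

## Appendix A. Basic facts

**Linear disjointness** [10, Ch. VIII]. Subfields $E,K$ of a field are *linearly disjoint* over a common subfield $k$ if $k$-independent elements of $E$ remain $K$-independent. The condition is symmetric. It can be checked on a $k$-basis of any $k$-algebra with fraction field $E$. When it holds, $EK=\operatorname{Frac}(E\otimes_kK)$.

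**Jacobian criterion** [10, Ch. VIII]. In characteristic zero, elements of an extension $\Lambda/k$ are algebraically independent if and only if their gradients with respect to a transcendence basis are linearly independent.

**Analytic sets** [3]. The zero set of an analytic function on a connected open subset of $\mathbb R^N$ is a countable union of analytic submanifolds. It has measure zero unless the function vanishes identically.

**Borel's theorem** [15, Ch. 1]. If $g_1,\dots,g_r$ are entire functions with nonconstant pairwise differences, then $e^{g_1},\dots,e^{g_r}$ are linearly independent over the polynomials. The case of several variables follows by restricting to a general line.

## References

1. F. Albertini, E. D. Sontag and V. Maillot, *Uniqueness of weights for neural networks*, in Artificial Neural Networks for Speech and Vision, Chapman and Hall, 1993.
2. J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971).
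3. E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
4. X. Chang and Y. Hendi, *Linear independence of polynomial compositions with bounded input degree*, arXiv:2610.20825.
5. P. Comon, Y. Qi and K. Usevich, *Identifiability of an X-rank decomposition of polynomial maps*, arXiv:1603.01566.
6. C. Fefferman, *Reconstructing a neural net from its output*, Rev. Mat. Iberoam. 10 (1994).
7. M. Grillo and G. Montúfar, *Most ReLU networks admit identifiable parameters*, arXiv:2605.03601.
8. P. Grohs and M. Trödler, *Full rank and stable sampling of tanh networks*, arXiv:2611.25867.
9. K. Kohn, G. L. Marchetti, A. Massarenti and M. Mella, *Linear independence of polynomial compositions and identifiability of deep neural networks*, arXiv:2608.27113.
10. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
11. V. Shahverdi, G. L. Marchetti and K. Kohn, *Learning on a razor's edge: identifiability and singularity of polynomial neural networks*, ICLR 2026, arXiv:2505.11846.
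12. H. J. Sussmann, *Uniqueness of the weights for minimal feedforward nets with a given input-output map*, Neural Networks 5 (1992).
13. K. Usevich, R. Borsoi, C. Dérand and M. Clausel, *Identifiability of deep polynomial neural networks*, NeurIPS 2025.
14. V. Vlačić and H. Bölcskei, *Affine symmetries and neural network identifiability*, arXiv:2006.11727.
15. C.-C. Yang and H.-X. Yi, *Uniqueness Theory of Meromorphic Functions*, Kluwer, 2003.
16. L. Zhang, *Linear independence of generalized neurons and related functions*, arXiv:2410.03693.
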